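\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Uniqueness in resonant ultrasound spectroscopy\\ for generic elastic bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resonant ultrasound spectroscopy recovers the 21 elastic constants of a homogeneous anisotropic body of known shape and density from its free vibration frequencies. We prove global uniqueness for this inverse problem when the shape is generic. For such a shape, two distinct stiffness tensors never have more than 41 frequencies in common. Thus any 42 frequencies determine the tensor, even if one does not know which modes they belong to. For almost every tensor 22 frequencies are enough, and both numbers are optimal. A good shape can be reached from any smooth body by an arbitrarily small smooth deformation near any boundary point. The proof continues the eigenvalue equations analytically from small deformations to bodies that carry microscopic resonators.
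\end{abstract}

\tableofcontents

\section{General introduction}

A homogeneous elastic body $\Omega\subset\R^3$ of unit density, free of tractions, vibrates at the frequencies $\sqrt\lambda$ for which
\begin{equation}\label{eig}
-\mathrm{div}\,\big(Ce(u)\big)=\lambda u\ \text{ in }\Omega,\qquad \big(Ce(u)\big)\nu=0\ \text{ on }\partial\Omega
\end{equation}
has a nonzero solution. Here $e(u)$ is the symmetric part of $\nabla u$, $\nu$ is the outer normal, and the stiffness tensor $C$ has 21 independent entries. Taking the shape as known, we consider two questions.
\begin{enumerate}
\item Do the frequencies determine $C$?
\item If so, are finitely many of them enough? How many are needed when their positions in the spectrum are unknown?
\end{enumerate}

Resonant ultrasound spectroscopy, a standard laboratory method for measuring elastic constants, presupposes positive answers. It was developed by Demarest \cite{D}, Ohno \cite{O}, and Visscher, Migliori and their collaborators \cite{V,M}. It has been used to fit all 21 constants \cite{Se} and has been extended to samples of irregular shape \cite{T}. The second question matters because experiments miss some resonances, so that measured and computed frequencies cannot simply be paired in order \cite{BMLG}. The inversion is done numerically, by least squares, by Bayesian sampling \cite{BMLG} or by machine learning \cite{CRR}. We know of no earlier global uniqueness theorem for general anisotropic tensors, even with the whole spectrum as data.

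Let us recall what is known about related problems. For isotropic materials the first two Weyl coefficients are explicit functions of the Lam\'e constants \cite{CFLV}. Anisotropic tensors have been recovered from other kinds of data: internal displacement fields \cite{BMU}, slowness surfaces \cite{HILV}, and the Dirichlet-to-Neumann map \cite{ISSW}. In a general analytic setting, Sontag \cite{So} showed that $2r+1$ generic, independently chosen experiments identify $r$ distinguishable parameters. That result does not apply here, since all our data come from a single body.

\subsection{Assumptions}

\begin{itemize}
\item[(A1)] Stiffness tensors belong to the cone $\cE$ of positive definite symmetric linear maps on the space of real symmetric $3\times3$ matrices.
\item[(A2)] $\Omega_0\subset\R^3$ is a bounded connected Lipschitz domain, $B$ is an open ball that meets $\partial\Omega_0$, and $\partial\Omega_0\cap B$ is $C^\infty$.
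\end{itemize}
The ball may be very small or, for a smooth body, may contain $\overline{\Omega}_0$. Let $X$ be the Fr\'echet space of smooth real vector fields on $\R^3$ that vanish outside $B$. Let $\cD$ be the open set of diffeomorphisms in $\id+X$. A subset of $\cD$ is \emph{residual} if it contains a countable intersection of dense open sets. Such a set is dense. Every body $\phi(\Omega_0)$ with $\phi\in\cD$ again satisfies (A2).

Problem \eqref{eig} has the eigenvalue $0$, which corresponds to rigid motions, and positive eigenvalues $\lambda_1(C)\le\lambda_2(C)\le\cdots$. Let $m(\Omega,C,\mu)$ be the multiplicity of $\mu$. The number of frequencies common to two materials is
$$
\cN(\Omega,C,C'):=\sum_{\mu>0}\min\big(m(\Omega,C,\mu),\,m(\Omega,C',\mu)\big).
$$

\subsection{Main results}

\begin{theo}\label{main}
For all $\phi$ in a residual subset of $\cD$, the body $\Omega=\phi(\Omega_0)$ has the following properties.

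(a) $\cN(\Omega,C,C')\le 41$ for all $C\ne C'$ in $\cE$. Thus any $42$ positive eigenvalues, counted with multiplicity, determine the stiffness tensor.

(b) For almost every $C\in\cE$, one has $\cN(\Omega,C,C')\le21$ for all $C'\ne C$.
\end{theo}

In part (a) only the shape is generic. The tensors are arbitrary, and their eigenvalues may be multiple. Neither bound can be lowered.

\begin{theo}\label{sharp}
(a) For all $\phi$ in a nonempty open subset of $\cD$ there are $C\ne C'$ with $\cN(\phi(\Omega_0),C,C')\ge41$.

(b) For all $(\phi,C)$ in a nonempty open subset of $\cD\times\cE$ there is $C'\neq C$ with $\cN(\phi(\Omega_0),C,C')\ge21$.
\end{theo}

Theorem \ref{main} follows from the next result, which says that each common frequency uses up one parameter.

\begin{theo}\label{family}
Let $\Theta$ be a real analytic submanifold of dimension $d$ of $\{(C,C')\in\cE\times\cE:C\ne C'\}$. For all $\phi$ in a residual subset of $\cD$, one has $\cN(\phi(\Omega_0),C,C')\le d$ for every $(C,C')\in\Theta$.
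\end{theo}

\begin{rem}
Some condition on the shape is necessary. If $\Omega$ is invariant under an orthogonal map other than $\pm I$, that map takes most tensors to different tensors with the same spectrum. So Theorem \ref{main} fails for exact balls and rectangular boxes, although it holds for arbitrarily small perturbations of them. We do not decide whether those particular shapes determine $C$ up to their symmetries.
\end{rem}

\subsection{Survey of the proofs}

The classical approach to generic spectral properties \cite{U,He} would require the shape derivatives of the eigenvalues to be linearly independent throughout a 41-parameter family of pairs of materials. We do not prove such independence. Instead we write the coincidence of $N$ frequencies as a holomorphic equation $\Phi=0$ for complex deformations of the body (section \ref{sec2}). We show that its zero set has codimension at least $N$, whether or not it is singular.

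To do this we grow small resonators on the boundary. Each is a nearly rigid head on a much thinner neck (section \ref{sec3}). They change $\Phi$ very little, but their leading effects point in $N$ independent directions (section \ref{sec4}). If the codimension were $q<N$, a fixed $q$-parameter family of deformations could compensate for every small deformation. By analytic continuation it would compensate for the resonators too, and a dimension count shows that this is impossible (section \ref{sec5}).

Several ingredients have earlier sources. Hillairet and Judge \cite{HJ} and Privat and Sigalotti \cite{PS} transport spectral properties from special domains along analytic paths. In our setting the continuation has to stay inside an unknown set of finite codimension. Cavities joined by thin passages are a standard way to create eigenvalues; see \cite{CdV,HSS}, and \cite{NRT} for elasticity. The topological argument of section \ref{sec6} is of the type used by Colin de Verdi\`ere \cite{CdV}.

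\paragraph{Notation}
The products $u\cdot v$ and $\sigma:e$ are bilinear, also for complex entries. Function spaces consist of $\C^3$-valued functions. We write $X_\C$ for the complexification of $X$, and $\Sym_m$ for the complex symmetric $m\times m$ matrices. A rigid motion is a field $x\mapsto a+\omega\times x$, and $\omega$ is its rotation vector. The facts (F1)--(F4) about analytic sets are stated in the appendix.

\section{Derivation of the coincidence equations}\label{sec2}

Let $\Omega$ satisfy (A2). Let $h\in X_\C$ be such that $\det(I+\nabla h)$ has no zero, let $C$ be a complex symmetric tensor, and let $\mu\in\C$. For $u,v\in H^1(\Omega)$ put
$$
a(u,v):=\int_\Omega\big(Ce_h(u):e_h(v)-\mu\,u\cdot v\big)\det(I+\nabla h)\,dx ,
$$
where $e_h(u)$ is the symmetric part of $\nabla u\,(I+\nabla h)^{-1}$. If $\id+h\in\cD$, this is the weak form of \eqref{eig} on $(\id+h)(\Omega)$, pulled back to $\Omega$.

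Let $\umu>0$ be an eigenvalue of $\Omega$ for a tensor $\underline C\in\cE$, and let $u_1,\dots,u_m$ be a real $L^2$-orthonormal basis of its eigenspace. Choose real $f_k\in C_c^\infty(\Omega)$ such that the functionals $\ell_k(v):=\int f_k\cdot v$ satisfy $\ell_k(u_l)=\delta_{kl}$. Set
$$
b(u,v):=a(u,v)+\sum_{k=1}^m\ell_k(u)\ell_k(v).
$$
Whenever $b$ is invertible, as a map from $H^1(\Omega)$ to its dual, define $U_k$ and $F(h,C,\mu)\in\Sym_m$ by
\begin{equation}\label{defF}
b(U_k,\cdot)=\ell_k,\qquad F_{kl}:=\ell_l(U_k)-\delta_{kl}=b(U_k,U_l)-\delta_{kl}.
\end{equation}
The domain of $F$ is open for the $C^1$ norm of $h$, and $F$ is holomorphic on it. We do not require $h$ to be small.

\begin{lem}\label{reduc}
(a) At $(0,\underline C,\umu)$ the form $b$ is invertible, $U_k=u_k$, $F=0$ and $\partial_\mu F=I$.

(b) Wherever $F$ is defined, it vanishes if and only if $\dim\ker a\ge m$.
\end{lem}

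\begin{proof}
(a) By Korn's inequality $b$ is Fredholm of index zero. If $b(u,\cdot)=0$, testing with $u_l$ gives $\ell_l(u)=0$ for all $l$. Then $u\in\ker a$, and so $u=0$. Clearly $U_k=u_k$, and $\partial_\mu F_{kl}=-(\partial_\mu b)(u_k,u_l)=\delta_{kl}$.

(b) Any $u\in\ker a$ satisfies $u=\sum\ell_k(u)U_k$. Hence $u\mapsto(\ell_k(u))_k$ maps $\ker a$ injectively into $\ker F$. Conversely, if $F=0$, the $U_k$ are independent elements of $\ker a$.
\end{proof}

Now fix $C\ne C'$ in $\cE$ and some common eigenvalues $0<\umu_1<\dots<\umu_p$. Denote their multiplicities by $m_i$ for $C$ and by $m_i'$ for $C'$, and put
$$
N:=\sum_{i=1}^p\min(m_i,m_i').
$$
The construction above gives $2p$ matrices, which we collect in the map
\begin{equation}\label{defPhi}
\Phi(h,\mu):=\big(F_i(h,C,\mu_i),\,F_i'(h,C',\mu_i)\big)_{i\le p}\in\mathbb E:=\bigoplus_i\big(\Sym_{m_i}\oplus\Sym_{m_i'}\big).
\end{equation}
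Here $\mu\in\C^p$. We refer to the components as block $i$ and block $i'$. By Lemma \ref{reduc},
\begin{equation}\label{dmu}
\Phi(0,\umu)=0,\qquad\partial_{\mu_i}\Phi(0,\umu)=\mathbf 1_i ,
\end{equation}
where $\mathbf 1_i$ is the identity in blocks $i$ and $i'$ and zero elsewhere. The following proposition is the main step of the paper.

\begin{prop}\label{key}
There is a complex subspace $V\subset X_\C$ of dimension $N$ such that $(0,\umu)$ is an isolated zero of $\Phi$ in $V\times\C^p$.
\end{prop}

\section{The basic estimates for resonators}\label{sec3}

\subsection{Bending and torsion of a rod}

Let $n$ be a unit vector and $\mathbb D$ the unit disc of $n^\perp$. For $M\in\R^3$ set
$$
\sigma_M(y):=\frac4\pi\big((n\times M)\cdot y\big)\,n\otimes n+\frac2\pi(M\cdot n)\big(n\otimes(n\times y)+(n\times y)\otimes n\big).
$$
These are the classical stresses of pure bending and torsion \cite{L}. One checks directly that $\sigma_M$ is divergence free, is invariant under translation along $n$, and has zero traction on the cylinder $|n\times y|=1$. Moreover,
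\begin{equation}\label{moment}
\int_{\mathbb D}\sigma_Mn=0,\qquad\int_{\mathbb D}y\times\sigma_Mn=M.
\end{equation}
For a symmetric linear map $S$ on symmetric matrices, define the symmetric $3\times 3$ matrix $Q(S,n)$ by
$$
M'\cdot Q(S,n)M:=\int_{\mathbb D}S\sigma_M:\sigma_{M'} .
$$
It is linear in $S$, and positive definite if $S\in\cE$.

\begin{lem}\label{inj}
If $Q(S,n)=0$ for all $n$ in a nonempty open subset of the sphere, then $S=0$.
\end{lem}

\begin{proof}
Taking $M\perp n$, we see that the quadratic form $S\sigma:\sigma$ vanishes at $\sigma=n\otimes n$. This is a homogeneous polynomial identity, so it holds for all $n\in\R^3$. Restriction to such matrices maps the 21-dimensional space of quadratic forms onto the 15-dimensional space of quartics in $n$. Its kernel is therefore spanned by the six entries of $\mathrm{cof}\,\sigma$. Thus $S\sigma:\sigma=A:\mathrm{cof}\,\sigma$ for a symmetric matrix $A$.

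For $y\in\mathbb D$ we have $\mathrm{cof}\,\sigma_n(y)=-4\pi^{-2}\,y\otimes y$. Taking $M=n$ gives $An\cdot n=\tr A$. Hence $A=(\tr A)I$, and so $A=0$.
\end{proof}

\subsection{Construction of a resonator}\label{constr}

Fix $n$, an open circular cone $\Gamma$ with vertex $0$ and axis $n$, and a small nonempty open patch $\Sigma\Subset\partial\Omega\cap B$. We require $y\cdot\nu(x)>0$ for $x\in\overline\Sigma$ and $y\in\overline\Gamma\setminus\{0\}$. Let $K_0\subset\Gamma$ be a bounded convex domain of revolution which agrees with $\Gamma$ in $|y|<2$ and is smooth away from the vertex. A \emph{head} $K$ is the image of $K_0$ under a smooth diffeomorphism that fixes the points of $\{|y|\le1\}$ and lies in a fixed small $C^1$ neighborhood of the identity. Its moments are the volume $|K|$ and
$$
\beta:=\int_Ky\,dy,\qquad J:=\int_K\big(|y|^2I-y\otimes y\big)\,dy .
$$

Take a point of $\Sigma$ as the origin, and let $\nu$ be the normal there. Let $s_1$ be the height at which $\Gamma$ has radius one. For $L\ge3$ and $\Lambda\ge\Lambda_0$, with $\Lambda_0$ a large constant, consider
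$$
\{y\cdot\nu<0\}\ \cup\ \{|n\times y|<1,\ y\cdot n<s_0+L+s_1\}\ \cup\ \big((s_0+L)n+\Lambda K\big).
$$
Round off its two edges by adding material, in a way independent of $L$ and $\Lambda$, and call the resulting smooth domain $G_{L,\Lambda}$. The constant $s_0$ is chosen so that the \emph{neck}
$$
Z:=\{|n\times y|<1,\ s_0<y\cdot n<s_0+L\}
$$
lies in $y\cdot\nu>1$ and avoids the roundings. Let $Z_-$ and $Z_+$ be its first and last segments of unit length. The \emph{foot} is the part between the plane and the neck, together with $Z_-$. The \emph{bell} is the part beyond the neck, together with $Z_+$.

For $t\in(0,1]$ and small $\eps>0$, define the neck radius $r\ll\eps$ by
\begin{equation}\label{scale}
r^3=L\,\eps^5/t .
\end{equation}
This makes the rotational stiffness of the neck comparable to the inertia of a head of size $\eps$. Near the origin $\Omega=\{x\cdot\nu<f(x')\}$, where $x'$ is the tangential part of $x$ and $f=O(|x'|^2)$. Let $\chi$ be a smooth function equal to $1$ near $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
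$$
\Xi(y):=ry+\chi(y\cdot\nu)f(ry')\,\nu .
$$
The \emph{resonator} is $H:=\Xi\big(G_{L,\eps/r}\cap\{y\cdot\nu\ge0\}\big)$. We keep the same names for the images of its parts. The map $\Xi$ is an exact dilation on the neck and the bell, and $r^{-1}\Xi\to\id$ smoothly on bounded sets. For small $\eps$, the set $H$ is disjoint from $\Omega$ and $\Omega\cup H$ is smooth in $B$. The sets $\eps^{-1}H$ are uniformly bounded and tend to $K$ in measure as $\eps\to0$.

We grow $H$ from the empty set in two stages. In the first, we use a fixed smooth isotopy from the half-space to $G_{L,\Lambda_0}$, through domains that contain the half-space and agree with it outside a ball independent of $\eps$. (In reverse, one shrinks the bell to a cap and then retracts the neck.) In the second, $\Lambda$ increases from $\Lambda_0$ to $\eps/r$. Applying $\Xi$ gives a family $H_\tau$, $0\le\tau\le1$, with $\Omega\cup H_0=\Omega$ and $H_1=H$. By the isotopy extension theorem,
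\begin{equation}\label{path}
\Omega\cup H_\tau=(\id+g_\tau)(\Omega),\qquad g_0=0,
\end{equation}
where $\id+g_\tau$ is a continuous path in $\cD$ and $g_\tau$ is supported in a ball of radius $O(\eps)$. We shall need no bound on $g_\tau$.

\subsection{Statement and proof of the estimates}

On $H^1(\Omega\cup H_\tau)$ we use the equivalent norm
$$
\|u\|^2:=\|u\|^2_{H^1(\Omega)}+\|e(u)\|^2_{L^2(H_\tau)} .
$$
From now on $\eps$ is always small in terms of all other parameters, including $L$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $L$, $\eps$ or $\tau$. Constants $c_L$ may depend on $L$, and $o(\cdot)$ refers to $\eps\to0$ with $L$ fixed.

\begin{prop}\label{res}
(a) There is a constant $c_0$, independent of the base point in $\Sigma$ and of $K,t,L,\eps,\tau$, such that
$$\|u\|_{L^2(H_\tau)}\le c_0\sqrt t\,\|u\| .$$

(b) Fix $t$ and $C\in\cE$, and let $Q=Q(C^{-1},n)$. There are linear maps $R:H^1(\Omega\cup H)\to\C^3$ and $\C^3\ni\alpha\mapsto z_\alpha\in H^1(\Omega\cup H)$, of norm $O(1)$, with $z_\alpha=0$ in $\Omega$. For $\|u\|,\|v\|,|\alpha|\le1$ they satisfy
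\begin{align}
\int_Hu\cdot v&=JRu\cdot Rv+O(L^{-1/2}),\label{r1}\\
\eps^{-3/2}\int_Hu&=Ru\times\beta+O(L^{-1/2}),\label{r2}\\
\int_HCe(z_\alpha):e(u)&=(tQ)^{-1}\alpha\cdot Ru+O(L^{-1/2}),\label{r3}\\
Rz_\alpha&=\alpha+O(L^{-1/2}).\label{r4}
\end{align}
The constants are locally uniform in $C$.
\end{prop}

\begin{proof}
We use Korn's inequality on a bounded connected Lipschitz domain $O$ in two forms:
$$
\|v\|_{H^1(O)}\le c\big(\|e(v)\|_{L^2(O)}+\|v\|_{L^2(O')}\big),\qquad \|v-\rho\|_{H^1(O)}\le c\|e(v)\|_{L^2(O)} .
$$
Here $O'\subset O$ is a fixed nonempty open set, and $\rho$ is the rigid motion closest to $v$ in $L^2(O')$. The constants are stable under $C^1$-small deformations of $O$, so they are uniform on compact families. In steps 1--3 no constant depends on $t$.

\textbf{1. The base. }Apply the first inequality to $v(y)=u(ry)$, with $O'$ a fixed ball inside the half-space. Since $\|v\|_{L^2(O')}\lesssim r^{-1/2}\|u\|_{L^6(\Omega)}$, we obtain
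\begin{equation}\label{base}
\|\nabla u\|_{L^2(P)}+r^{-1}\|u\|_{L^2(P)}\lesssim\|u\|
\end{equation}
when $P$ is the foot. The same estimate holds with a constant $c_L$ when $P$ is the union of the foot and the neck, or any $H_\tau$ of the first stage. As $r\to0$, this proves (a) for the first stage. Steps 2 and 3 apply to every $H_\tau$ of the second stage.

\textbf{2. The neck. }Let $\rho_\pm$ be the rigid motions closest to $u$ in $L^2(Z_\pm)$. Let $\omega_\pm$ be their rotation vectors, and write $\omega(u):=\omega_+$. By \eqref{base}, $|\omega_-|\lesssim r^{-3/2}\|u\|$. By Korn's inequality and the trace theorem, $u-\rho_\pm$ has $L^2$ norm $O(r^{1/2})\|u\|$ on the corresponding end disc of $Z$. Integrating by parts in $Z$ and using \eqref{moment}, we find
\begin{equation}\label{neck}
\int_Z\sigma_M(x/r):e(u)\,dx=r^3M\cdot\omega(u)+O(r^{3/2})\,|M|\,\|u\| .
\end{equation}
The left side is $O\big((Lr^3)^{1/2}\big)|M|\,\|u\|$. With \eqref{scale} this gives
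\begin{equation}\label{omega}
|\omega(u)|\lesssim L^{1/2}r^{-3/2}\|u\|=\sqrt t\,\eps^{-5/2}\|u\| .
\end{equation}

\textbf{3. The bell. }Cut the bell into overlapping dyadic pieces $T_0\supset Z_+,\,T_1,\dots,T_k$, of diameters comparable to $d_j:=2^jr$, with $d_k\lesssim\eps$. The first is a dilate of a fixed domain. The intermediate ones are dilates of one truncated cone, and the last is a dilate of $K$ with its tip removed. After rescaling they thus have a common Korn constant. Consecutive pieces share a ball of radius comparable to $d_j$.

There are rigid motions $\rho_j$, with $\rho_0=\rho_+$, such that $\|u-\rho_j\|_{L^2(T_j)}\lesssim d_j\|u\|$. The affine field $\rho_{j+1}-\rho_j$ has $L^2$ norm $O(d_j)\|u\|$ on the shared ball. It is therefore $O(\eps\,d_j^{-3/2})\|u\|$ pointwise on the whole bell. Summing over $j$ gives
$$
\|u-\rho_+\|_{L^2(\mathrm{bell})}\lesssim\big(\eps+\eps^{5/2}r^{-3/2}\big)\|u\|\lesssim (t/L)^{1/2}\|u\| .
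$$
By step 1, $|\rho_+(0)|\le c_Lr^{-1/2}\|u\|$. This constant field has $L^2$ norm $o(1)\|u\|$ on the bell, because $\eps^{3/2}r^{-1/2}\to0$. On the foot and the neck, both $u$ and $\omega(u)\times x$ have $L^2$ norm at most $c_Lr\|u\|$. Hence
\begin{equation}\label{rigid}
\|u-\omega(u)\times x\|_{L^2(H_\tau)}\lesssim(t/L)^{1/2}\|u\| .
\end{equation}
Estimates \eqref{omega} and \eqref{rigid} prove (a). For $\tau=1$ we define $Ru:=\eps^{5/2}\omega(u)$. The same two estimates and the convergence $\eps^{-1}H\to K$ then give \eqref{r1} and \eqref{r2}.

\textbf{4. The test fields. }Let $|M|\le1$. Like every affine field of symmetric matrices, $C^{-1}\sigma_M$ is the strain of a quadratic vector field $\psi$. The second derivatives of $\psi$ are bounded, and $e(\psi)$ is bounded on the unscaled neck. So on each end segment $\psi$ is within $O(1)$ in $C^1$ of a rigid motion. After subtracting a rigid motion from $\psi$, we may suppose that the one for $Z_-$ is zero.

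Using cutoffs in $y\cdot n$, interpolate between $\psi$ and these two rigid motions on $Z_\pm$. Extend by them on either side of the neck, and rescale to $r\psi(x/r)$. We obtain $\zeta_M\in H^1(\Omega\cup H)$, linear in $M$ and zero in $\Omega$, with
$$
e(\zeta_M)=\mathbf 1_Z\,C^{-1}\sigma_M(x/r)+O(1)\,\mathbf 1_{Z_-\cup Z_+},\qquad\|\zeta_M\|\lesssim(Lr^3)^{1/2}.
$$
Applying \eqref{neck} first to $u$ and then to $\zeta_M$, we get
$$
\int_HCe(\zeta_M):e(u)=r^3M\cdot\omega(u)+O(r^{3/2})\|u\|,\qquad\omega(\zeta_M)=L\,QM+O(L^{1/2}).
$$
By \eqref{scale}, the field $z_\alpha:=\eps^{-5/2}L^{-1}\zeta_{Q^{-1}\alpha}$ has norm $O(|\alpha|)$ and satisfies \eqref{r3} and \eqref{r4}.
\end{proof}

\section{Asymptotics of the coincidence equations}\label{sec4}

We return to the setting of \eqref{defPhi}. By Lemma \ref{inj} we can choose $n,\Gamma,\Sigma$ as in section \ref{constr} so that
$$
Q:=Q(C^{-1},n)\ \ne\ Q':=Q(C'^{-1},n).
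$$
There are $\eta,c_1,c_2>0$ such that, for $\|h\|_{C^1}\le\eta$ and $|\mu-\umu|\le\eta$, all $2p$ forms $b$ are invertible and satisfy
\begin{equation}\label{garding}
\mathrm{Re}\,b(u,\bar u)\ge c_1\|u\|^2_{H^1(\Omega)}-c_2\|u\|^2_{L^2(\Omega)} .
\end{equation}
We may assume $C,C'\ge c_1$. Fix $t\in(0,1]$ so small that, for every head,
\begin{equation}\label{choicet}
Nc_0^2\,t\,(\umu_p+\eta)\le c_1/2,\qquad t\,(\umu_p+\eta)\big(|Q|+|Q'|\big)|J|\le1/2 .
\end{equation}

For $x\in\Sigma$ and a head $K$ we define $\Psi(x,K)\in\mathbb E$. Its block $i$ has the entries
\begin{equation}\label{Psi}
\umu_i\,|K|\,u_k(x)\cdot u_l(x)+\umu_i^2\,\big(\beta\times u_l(x)\big)\cdot\big((tQ)^{-1}-\umu_iJ\big)^{-1}\big(\beta\times u_k(x)\big),
\end{equation}
where the $u_k$ are the eigenfunctions used for $F_i$. Block $i'$ is defined in the same way with $Q'$ and the eigenfunctions of $C'$. By elliptic regularity for the traction problem, the eigenfunctions are smooth up to $\Sigma$.

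\subsection{The effect of $N$ resonators}

Fix distinct points $x_1,\dots,x_N\in\Sigma$, heads $K_j$ and weights $\theta_j>0$. Attach at $x_j$ a resonator $H^j$ with head $K_j$ and size $\eps_j:=\theta_j^{1/3}\eps$. We now write $H_\tau$ for the union of the $H^j_\tau$, and $g_\tau$ for the sum of the paths \eqref{path}.

\begin{prop}\label{asym}
Let $V\subset X_\C$ be a finite-dimensional space of fields that vanish near the $x_j$. Let $\cB\subset V\times\C^p$ be a closed ball centered at $(0,\umu)$ on which $\|h\|_{C^1}\le\eta$ and $|\mu-\umu|\le\eta$. For each $L$ and all small $\eps$, the value $\Phi(h+g_\tau,\mu)$ is defined for $(h,\mu)\in\cB$ and $0\le\tau\le1$. Uniformly on $\cB$,
\begin{align}
\Phi(h+g_\tau,\mu)-\Phi(h,\mu)&=O(\eps^3),\label{as1}\\
\Phi(h+g_1,\mu)-\Phi(h,\mu)&=\eps^3\Big(\sum_j\theta_j\Psi(x_j,K_j)+O\big(L^{-1/2}+\|h\|_{C^1}+|\mu-\umu|\big)\Big).\label{as2}
\end{align}
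\end{prop}

\begin{proof}
We treat one block and drop the index $i$. For small $\eps$, the balls that support $g_\tau$ are disjoint from the supports of $h$ and of the $f_k$. The change of variables $\id+g_\tau$ therefore turns the form associated with $h+g_\tau$ into
$$
b_H(u,v):=b(u,v)+\int_{H_\tau}\big(Ce(u):e(v)-\mu\,u\cdot v\big),\qquad u,v\in H^1(\Omega\cup H_\tau),
$$
where $b$ is the form on $\Omega$ associated with $(h,\mu)$.

\textbf{1. Uniform invertibility. }By \eqref{garding}, \eqref{choicet} and Proposition \ref{res}(a),
\begin{equation}\label{gardH}
\mathrm{Re}\,b_H(u,\bar u)\ge\tfrac12c_1\|u\|^2-c_2\|u\|^2_{L^2(\Omega)} .
\end{equation}
So $b_H$ is Fredholm of index zero. If it were not invertible with a uniformly bounded inverse, there would be a sequence of parameters with $\eps\to0$, and fields with $\|u\|=1$, such that $b_H(u,\cdot)\to0$ in the dual norm. Along a subsequence $(h,\mu)$ converges, and $u|_\Omega\rightharpoonup u_*$ in $H^1(\Omega)$.

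Test with fields that vanish near the $x_j$, extended by zero to $H_\tau$. They are dense in $H^1(\Omega)$, since points have zero capacity. Hence $u_*$ lies in the kernel of the limiting form $b$, and $u_*=0$. Then $u\to0$ in $L^2(\Omega)$, which contradicts \eqref{gardH}.

\textbf{2. Proof of \eqref{as1}. }Let $U_k$ be as in \eqref{defF}. Near $x_j$ it solves \eqref{eig} with $\lambda=\mu$. By elliptic regularity it is bounded in $C^1$ there, uniformly on $\cB$, and
\begin{equation}\label{Uu}
U_k(x_j)=u_k(x_j)+O\big(\|h\|_{C^1}+|\mu-\umu|\big).
\end{equation}
Extend $U_k$ to $H^j_\tau$ with bounded gradient, so that it equals $U_k(x_j)$ outside a ball of radius $c_Lr$ about $x_j$. Then
$$
\|e(U_k)\|_{L^2(H^j_\tau)}+\|U_k-U_k(x_j)\|_{L^2(H^j_\tau)}\le c_Lr^{3/2}=o(\eps^{3/2}).
$$
Let $W_k$ solve $b_H(W_k,\cdot)=\ell_k$, and put $w_k:=W_k-U_k$. Since $b(U_k,\cdot)=\ell_k$, we have
\begin{equation}\label{eqw}
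b_H(w_k,v)=\mu\sum_jU_k(x_j)\cdot\int_{H^j_\tau}v+o(\eps^{3/2})\|v\| .
\end{equation}
Step 1 gives $\|w_k\|\lesssim\eps^{3/2}$. By the symmetry of $b$, the change in $F_{kl}$ is
\begin{equation}\label{change}
\ell_l(W_k)-\ell_k(U_l)=b(W_k,U_l)-b_H(W_k,U_l)=\mu\sum_jU_l(x_j)\cdot\int_{H^j_\tau}W_k+o(\eps^3).
\end{equation}
This is $O(\eps^3)$, which proves \eqref{as1}.

\textbf{3. Proof of \eqref{as2}. }Let $\tau=1$. In \eqref{eqw} take for $v$ the field $z_\alpha$ of the $j$-th resonator, extended by zero to the others. By \eqref{r1}--\eqref{r4},
$$
\big((tQ)^{-1}-\mu J_j\big)R_jw_k=\mu\,\eps_j^{3/2}\,\beta_j\times U_k(x_j)+O(L^{-1/2}\eps^{3/2}).
$$
The matrix on the left has a bounded inverse by \eqref{choicet}. Using \eqref{r2} once more,
$$
\int_{H^j}W_k=\eps_j^3\,|K_j|\,U_k(x_j)+\eps_j^{3/2}\,R_jw_k\times\beta_j+O(L^{-1/2}\eps^3).
$$
We insert these two relations in \eqref{change} and use \eqref{Uu}. This gives \eqref{as2}.
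\end{proof}

\subsection{Independence of the leading terms}

\begin{prop}\label{span}
There are points $x_j\in\Sigma$ and heads $K_j$ such that the vectors
$$\mathbf 1_1,\dots,\mathbf 1_p,\ \Psi(x_1,K_1),\dots,\Psi(x_N,K_N)$$
are linearly independent in $\mathbb E$.
\end{prop}

\begin{proof}
Let $\mathbb S$ be the span of the $\mathbf 1_i$ and of all the $\Psi(x,K)$. We must show that $\dim\mathbb S\ge p+N$. After exchanging $C$ and $C'$ if necessary, the open set
$$\mathcal M:=\{M\in\R^3:M\cdot QM>M\cdot Q'M\}$$
is nonempty.

\textbf{1. The moments are free parameters. }The triples $(|K|,\beta,J)$ cover an open subset of a ten-dimensional space. Otherwise their first variation at $K_0$ would not be onto, and a nonzero polynomial of degree at most two would vanish on $\partial K_0\cap\{|y|>1\}$. Such a polynomial vanishes on an open piece of $\partial\Gamma$, so it is a constant multiple of the equation of that cone. It also vanishes at a nonzero point of the axis, which is impossible.

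Formula \eqref{Psi} is rational in $(|K|,\beta,J)$. Composing it with the linear forms that vanish on $\mathbb S$, we see that it defines an element of $\mathbb S$ for \emph{all} values of these variables away from its poles.

\textbf{2. Residues. }Take $J=z\,M\otimes M$, with $M\in\mathcal M$ and $z\in\C$. Then
$$
\big((tQ)^{-1}-\umu_iJ\big)^{-1}=tQ+\frac{t^2\umu_iz}{1-t\umu_iz\,M\cdot QM}\,QM\otimes QM .
$$
The residue of $\Psi$ at $z=(t\umu_i\,M\cdot QM)^{-1}$ belongs to $\mathbb S$. Up to a nonzero factor, its block $i$ is $\xi\otimes\xi$, where
$$
\xi:=\big(u_k(x)\cdot(QM\times\beta)\big)_{k\le m_i}.
$$
Its blocks $j\ne i$ vanish. Its block $j'$ can be nonzero only if $\umu_j\,M\cdot Q'M=\umu_i\,M\cdot QM$, and this forces $j>i$.

\textbf{3. The vectors $\xi$ span $\R^{m_i}$. }If not, some nonzero eigenfunction $u$ satisfies $u(x)\cdot(QM\times\beta)=0$ for all $x\in\Sigma$, $M\in\mathcal M$ and $\beta\in\R^3$. Then $u=0$ on $\Sigma$. Its traction also vanishes, so its extension by zero across $\Sigma$ solves an elliptic system with constant coefficients. Such solutions are real analytic. Hence $u=0$ near $\Sigma$, and then in all of $\Omega$, a contradiction.

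\textbf{4. Conclusion. }For each $i$ choose $m_i$ residues whose vectors $\xi$ are independent. The matrices $\xi\otimes\xi$ are then independent too. Suppose there is a nontrivial relation between these residues and the $\mathbf 1_i$, and let $i$ be the smallest index that occurs in it. Block $i'$ shows that the coefficient of $\mathbf 1_i$ is zero. Block $i$ then shows that the residues of index $i$ have zero coefficients. This contradicts the choice of $i$. So $\dim\mathbb S\ge p+\sum m_i\ge p+N$.
\end{proof}

\section{Analytic continuation and proof of Theorems \ref{main} and \ref{family}}\label{sec5}

\begin{proof}[Proof of Proposition \ref{key}]
\textbf{1. A maximal subspace. }Let $\underline x_j$ and $K_j$ be given by Proposition \ref{span}. Let $X_0\subset X_\C$ be the space of fields that vanish in some neighborhood of these points. Among the subspaces $V\subset X_0$ of dimension at most $N$ such that $(0,\umu)$ is an isolated zero of $\Phi$ in $V\times\C^p$, choose one of largest dimension $q$. By \eqref{dmu} the zero subspace qualifies. We suppose that $q<N$ and derive a contradiction.

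Choose distinct points $x_j\in\Sigma\setminus\{\underline x_1,\dots,\underline x_N\}$ close to the $\underline x_j$. If they are close enough, all fields of $V$ vanish near them, and the $\mathbf 1_i$ and $\Psi_j:=\Psi(x_j,K_j)$ are still independent. Take a ball $\cB$ as in Proposition \ref{asym} in which the center is the only zero of $\Phi$. Fix weights $\theta_j>0$ and attach the resonators. For small $\eps$ the path $g_\tau$ lies in $X_0$.

\textbf{2. Continuation of the zero. }We claim that, for each $L$ and all small $\eps$,
\begin{equation}\label{zero}
\Phi(h+g_1,\mu)=0\quad\text{for some }(h,\mu)\in\cB .
\end{equation}
Let $\cU$ be the set of $g\in X_0$ such that $(h,\mu)\mapsto\Phi(h+g,\mu)$ is defined on $\cB$ and has no zero on $\partial\cB$. It is open for the $C^1$ norm, and by \eqref{as1} it contains the path $g_\tau$. Approximating the path by a polygon, we find a finite-dimensional complex subspace $Y\subset X_0$ such that $0$ and $g_1$ lie in the same component $\cU_0$ of $\cU\cap Y$.

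The zero set of $\Phi(h+g,\mu)$ in $\mathrm{int}\,\cB\times\cU_0$ projects properly to $\cU_0$. By (F1) its image $A$ is an analytic subset of $\cU_0$.

For every $g\in Y$ there is a sequence of nonzero complex numbers $z\to0$ with $zg\in A$. If $g\in V$, take $(h,\mu)=(-zg,\umu)$. If $g\notin V$, the maximality of $V$ gives zeros $(h+zg,\mu)\neq(0,\umu)$ of $\Phi$ in $(V\oplus\C g)\times\C^p$ that tend to $(0,\umu)$. They have $z\ne0$ by the choice of $\cB$.

It follows that a holomorphic function near $0$ which vanishes on $A$ vanishes near $0$ on every complex line through $0$. Such a function is identically zero. Thus $A$ contains a neighborhood of $0$, and so $A=\cU_0$. This proves \eqref{zero}.

\textbf{3. Passage to the limit. }Let $L\to\infty$, and let $\eps\to0$ fast enough. By \eqref{as1} the solutions of \eqref{zero} satisfy $\Phi(h,\mu)\to0$, so they tend to $(0,\umu)$. Then \eqref{as2} gives
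\begin{equation}\label{lim}
\eps^{-3}\Phi(h,\mu)\longrightarrow-\sum_j\theta_j\Psi_j .
\end{equation}
Let $\pi_0$ be a linear projection of $\mathbb E$ onto the span of the $\mathbf 1_i$, and let $\pi_1:=I-\pi_0$. By \eqref{dmu} and the implicit function theorem, the equation $\pi_0\Phi(h,\mu)=0$ has a local holomorphic solution $\mu=\mu_*(h)$. The map
$$\Phi_*(h):=\pi_1\Phi(h,\mu_*(h))$$
has an isolated zero at $0\in V$. Along our sequence, $|\mu-\mu_*(h)|\lesssim|\pi_0\Phi(h,\mu)|\lesssim\eps^3$. Since $\partial_\mu\pi_1\Phi(0,\umu)=0$, we deduce from \eqref{lim} that
$$
\eps^{-3}\Phi_*(h)\longrightarrow-\sum_j\theta_j\,\pi_1\Psi_j .
$$

\textbf{4. Counting dimensions. }By (F2) the image of the germ $\Phi_*$ is an analytic germ of dimension $q$. By (F3) its tangent cone is an algebraic set of dimension $q$. This cone does not depend on the weights, and it contains $-\sum\theta_j\pi_1\Psi_j$ for all positive $\theta_j$. Being algebraic, it contains the complex span of the $N$ independent vectors $\pi_1\Psi_j$. Hence $q\ge N$, which is the desired contradiction.
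\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
\textbf{1. Localization. }Fix a finite list of positive multiplicities $(m_i,m_i')_{i\le p}$ with $N>d$. Let $\mathcal Z$ be the set of $(\phi,(C,C'),\mu)\in\cD\times\Theta\times\R^p$ such that $0<\mu_1<\dots<\mu_p$ are eigenvalues of $\phi(\Omega_0)$ with exactly these multiplicities for $C$ and $C'$. There are countably many lists, and the ambient space is second countable. So it suffices to show that each point of $\mathcal Z$ has a neighborhood in $\mathcal Z$ whose projection to $\cD$ is nowhere dense.

Fix such a point, with first component $\underline\phi$ and last component $\umu$. Put $\Omega=\underline\phi(\Omega_0)$ and write $\phi=(\id+h)\circ\underline\phi$. Let $\vartheta\in\R^d$ be analytic coordinates on $\Theta$ centered at the point. Letting the tensors vary in \eqref{defPhi}, we obtain a map $\Phi(h,\mu,\vartheta)$ which extends holomorphically to small complex $\vartheta$. By Lemma \ref{reduc} it vanishes on $\mathcal Z$ near the point.

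\textbf{2. Finite fibers. }Take $V$ from Proposition \ref{key}, and a small closed ball $\cB\subset V\times\C^p$ about $(0,\umu)$ on whose boundary $\Phi(\cdot,\cdot,0)$ has no zero. Choose $\delta>0$ so that $(0,\mu)\in\mathrm{int}\,\cB$ for $|\mu-\umu|\le\delta$. After decreasing $\delta$, for all complex $g,\vartheta$ with $\|g\|_{C^1}<2\delta$ and $|\vartheta|<2\delta$, the map $(v,\mu)\mapsto\Phi(g+v,\mu,\vartheta)$ is defined on $\cB$ and has no zero on $\partial\cB$. By (F1) it has finitely many zeros in $\cB$.

\textbf{3. The exceptional set. }Let $\mathcal A$ be the set of $h\in X$ with $\|h\|_{C^1}<\delta$ such that $\Phi(h,\mu,\vartheta)=0$ for some $|\mu-\umu|\le\delta$ and $|\vartheta|\le\delta$. It is closed in this $C^1$ ball. Choose a finite-dimensional real space $Y\subset X$ whose complexification contains $V$, and write $Y_\C=V\oplus V'$. For $h\in\mathcal A$ consider the analytic set
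$$
\big\{(v,v',\mu,\vartheta):\ (v,\mu)\in\mathrm{int}\,\cB,\ \|v'\|_{C^1}<\delta,\ |\vartheta|<2\delta,\ \Phi(h+v+v',\mu,\vartheta)=0\big\}.
$$
Its fibers over $(v',\vartheta)$ are finite, so its dimension is at most $\dim Y-N+d<\dim Y$. By (F4), its image in $Y_\C$ lies in countably many complex submanifolds of positive codimension. Each of these meets $Y$ in a Lebesgue null set. Therefore $h+y\notin\mathcal A$ for almost every small $y\in Y$. So $\mathcal A$ has empty interior and is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number $\cN$ is unchanged when both tensors are multiplied by the same positive constant. Part (a) is thus Theorem \ref{family} for the 41-dimensional manifold $\{C\ne C',\ \tr C=1\}$.

For (b), apply Theorem \ref{family} to $\{C\}\times(\cE\setminus\{C\})$ for each $C$ in a countable dense subset of $\cE$. For residual $\phi$, the set
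$$\cE_{\rm bad}:=\{C:\ \cN(\Omega,C,C')\ge22\text{ for some }C'\ne C\}$$
then has empty interior. By Lemma \ref{reduc}(b) and the localization used above, $\cE_{\rm bad}$ is a countable union of projections of real analytic sets in the variables $(C,C',\mu)$. By (F4) it is a countable union of images of manifolds under smooth maps. None of these maps has a surjective differential at any point, since $\cE_{\rm bad}$ has empty interior. By Sard's theorem $\cE_{\rm bad}$ is a null set.
\end{proof}

\section{Optimality and proof of Theorem \ref{sharp}}\label{sec6}

We now attach finitely many resonators at distinct points of $\partial\Omega_0\cap B$. Each has its own axis $n_j$, head $K_j$ and parameter $t_j\in(0,1]$.

\begin{lem}\label{spec}
Let $L\to\infty$, and let $\eps\to0$ fast enough. The ordered eigenvalues of the resulting body converge, locally uniformly in $C$, to those of the direct sum of problem \eqref{eig} on $\Omega_0$ and the $3\times3$ problems
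$$\big(t_jQ(C^{-1},n_j)\big)^{-1}\alpha=\lambda J_j\alpha .$$
\end{lem}

\begin{proof}
We use the min-max principle with real fields. For the upper bound take the trial fields $v+\sum z_{\alpha_j}$, where $v$ ranges over a finite-dimensional space of fields that vanish near the base points. Such $v$ are dense in $H^1(\Omega_0)$. By \eqref{r1}, \eqref{r3} and \eqref{r4}, the energy and the mass of the trial fields converge to those of the direct sum.

For the lower bound, map $u$ to $(u|_{\Omega_0},(R_ju)_j)$. By \eqref{r1} this preserves the mass up to $O(L^{-1/2})\|u\|^2$. On each resonator, with $\alpha=Ru$,
\begin{align*}
\int_HCe(u):e(u)&\ge2\int_HCe(z_\alpha):e(u)-\int_HCe(z_\alpha):e(z_\alpha)\\
&=(tQ)^{-1}\alpha\cdot\alpha+O(L^{-1/2})\|u\|^2 .
\end{align*}
On the span of the first $k$ eigenfunctions, $\|u\|^2$ is bounded by a constant times the mass, by the upper bound and Korn's inequality in $\Omega_0$. The map is therefore injective there for large $L$, and the lower bound follows.
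\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{1. Differentials. }We use axes $n$ close to the normal at one point of $\partial\Omega_0\cap B$, and write $S=C^{-1}$. The lowest limiting eigenvalue of a resonator is $1/(t\kappa(S))$, where
$$
\kappa(S):=\max_{M\ne0}\frac{M\cdot Q(S,n)M}{M\cdot J^{-1}M}.
$$
Fix $\underline S\in\cE$ and consider only heads for which this eigenvalue is simple at $\underline S$. Then $\kappa$ is smooth near $\underline S$. If $M$ is a maximizer, the differential of $\log\kappa$ at $\underline S$ is
$$
\gamma(T)=\frac{M\cdot Q(T,n)M}{M\cdot Q(\underline S,n)M},\qquad\text{so that }\gamma(\underline S)=1 .
$$
Recall that $J$ can vary in an open set. Transforming the form $J^{-1}$ by isometries of $Q(\underline S,n)$ close to the identity, we see that $M$ covers an open set of directions. By Lemma \ref{inj}, the forms $\gamma$ span the dual of the space of tensors.

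If $\gamma(T)=\gamma'(T')$ for all such forms $\gamma$ and $\gamma'$, both sides equal one constant $c$, and $T=T'=c\underline S$. So we can choose 41 pairs of resonators for which the forms $\gamma_j(T)-\gamma_j'(T')$ are independent. Since the forms $\gamma'$ span the dual, we can do this with $\gamma_1',\dots,\gamma'_{21}$ independent.

\textbf{2. Tuning. }Put $\underline S':=\underline S/s$, with $s>1$ large. Given large numbers $\mu_j$, choose the parameters $t_j,t_j'$ so that
$$
t_j\kappa_j(\underline S)=t_j'\kappa_j'(\underline S')=1/\mu_j,\qquad j=1,\dots,41 .
$$
For large $s$, and for either material, $\mu_j$ is simple among the six limiting eigenvalues of the $j$-th pair. All six are proportional to $\mu_j$. For a generic choice of the $\mu_j$, these 41 numbers are therefore distinct, and each is simple in the whole limiting spectrum of both materials. Let $k_j$ and $k_j'$ be the positions of $\mu_j$ in the two spectra.

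\textbf{3. Persistence. }By Lemma \ref{spec}, the map
$$
(S,S')\longmapsto\big(\log\lambda_{k_j}(S^{-1})-\log\lambda_{k_j'}(S'^{-1})\big)_{j\le41}
$$
converges uniformly near $(\underline S,\underline S')$. By step 1 and the homogeneity of $\kappa$, the limit is a submersion that vanishes at this point. It has degree $\pm1$ on a small transversal ball of dimension 41. So the actual map has a zero in that ball when $L$ is large. By \eqref{path} the body is $\phi(\Omega_0)$ for some $\phi\in\cD$. Eigenvalues depend continuously on $(\phi,C)$, so a zero persists for all nearby $\phi$. This proves (a).

For (b), apply the same argument to the first 21 components as functions of $S'$ alone, with $S$ near $\underline S$ as a parameter.
\end{proof}

\section{Some extensions}

\subsection{Materials with known symmetry}
Suppose that the tensors are known to lie in a linear space of dimension $k$. After the normalization $\tr C=1$, Theorem \ref{family} applies with $d=2k-1$. Thus any $2k$ frequencies of a generic body determine the tensor within that space. Four frequencies suffice for an isotropic material, and six for a cubic crystal of known orientation.

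\subsection{Stability}
Let $\Omega$ be as in Theorem \ref{main}. For each compact set $\mathcal K\subset\cE$ there are $c,\alpha>0$ such that
$$
|C-C'|\le c\,\max_{j\le42}|\lambda_j(C)-\lambda_j(C')|^\alpha,\qquad C,C'\in\mathcal K .
$$
Indeed, the $\lambda_j$ are locally the ordered roots of a monic polynomial whose coefficients are analytic in $C$. So they are continuous and subanalytic. By Theorem \ref{main}(a) the right side vanishes only for $C=C'$. The estimate is then the \L ojasiewicz inequality \cite{BM}, applied on the square of a compact polytope in $\cE$ that contains $\mathcal K$. This argument gives no value for $\alpha$.

\appendix
\section{Analytic sets}

We use the following standard facts. The complex statements can be found in \cite{Ch}, and (F3) is due to Whitney \cite{W}. For real analytic sets see \cite{BM}.
\begin{itemize}
\item[(F1)] The image of a complex analytic set under a proper holomorphic map is analytic (Remmert). A compact analytic subset of an open set in $\C^k$ is finite.
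\item[(F2)] A holomorphic germ $(\C^q,0)\to(\C^k,0)$ with an isolated zero is finite, and its image is an analytic germ of dimension $q$. An analytic set that maps holomorphically to $\C^k$ with finite fibers has dimension at most $k$.
\item[(F3)] Let $A$ be a complex analytic germ of dimension $q$ at $0$. Its tangent cone, the set of limits of $t_ja_j$ with $t_j>0$, $a_j\in A$ and $a_j\to0$, is a complex algebraic set of dimension $q$.
\item[(F4)] A real or complex analytic set is a countable union of submanifolds. The image of a complex analytic set of dimension $k$ under a holomorphic map lies in a countable union of complex submanifolds of dimension at most $k$.
\end{itemize}

\begin{thebibliography}{BMLG15}

\bibitem[BMU15]{BMU} G.~Bal, F.~Monard, and G.~Uhlmann. Reconstruction of a fully anisotropic elasticity tensor from knowledge of displacement fields. \emph{SIAM J. Appl. Math.}, 75:2214--2231, 2015.

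\bibitem[BMLG15]{BMLG} S.~Bernard, G.~Marrelec, P.~Laugier, and Q.~Grimal. Bayesian normal modes identification and estimation of elastic coefficients in resonant ultrasound spectroscopy. \emph{Inverse Problems}, 31:065010, 2015.

\bibitem[BM88]{BM} E.~Bierstone and P.~D. Milman. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES}, 67:5--42, 1988.

\bibitem[CFLV23]{CFLV} M.~Capoferri, L.~Friedlander, M.~Levitin, and D.~Vassiliev. Two-term spectral asymptotics in linear elasticity. \emph{J. Geom. Anal.}, 33:242, 2023.

\bibitem[Chi89]{Ch} E.~M. Chirka. \emph{Complex analytic sets}. Kluwer, 1989.

\bibitem[CdV87]{CdV} Y.~Colin de Verdi\`ere. Construction de laplaciens dont une partie finie du spectre est donn\'ee. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 20:599--615, 1987.

\bibitem[CRR26]{CRR} A.~Cubillos Mu\~noz, M.~Rivas, and J.~Rincon. Physics-informed learning for the inverse problem in resonant ultrasound spectroscopy. arXiv:2608.27590, 2026.

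\bibitem[Dem71]{D} H.~H. Demarest. Cube-resonance method to determine the elastic constants of solids. \emph{J. Acoust. Soc. Amer.}, 49:768--775, 1971.

\bibitem[HSS91]{HSS} R.~Hempel, L.~A. Seco, and B.~Simon. The essential spectrum of Neumann Laplacians on some bounded singular domains. \emph{J. Funct. Anal.}, 102:448--483, 1991.

\bibitem[Hen05]{He} D.~Henry. \emph{Perturbation of the boundary in boundary-value problems of partial differential equations}. Cambridge University Press, 2005.

\bibitem[HJ09]{HJ} L.~Hillairet and C.~Judge. Generic spectral simplicity of polygons. \emph{Proc. Amer. Math. Soc.}, 137:2139--2145, 2009.

\bibitem[HILV23]{HILV} M.~V. de Hoop, J.~Ilmavirta, M.~Lassas, and A.~V\'arilly-Alvarado. Reconstruction of generic anisotropic stiffness tensors from partial data around one polarization. arXiv:2307.03312, 2023.

\bibitem[ISSW26]{ISSW} J.~Ilmavirta, M.~Salo, H.~Schl\"uter, and D.~Windisch. Boundary determination from the anisotropic elastic Dirichlet-to-Neumann map. arXiv:2611.04856, 2026.

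\bibitem[Lek63]{L} S.~G. Lekhnitskii. \emph{Theory of elasticity of an anisotropic elastic body}. Holden-Day, 1963.

\bibitem[Mig93]{M} A.~Migliori, J.~L. Sarrao, W.~M. Visscher, T.~M. Bell, M.~Lei, et al. Resonant ultrasound spectroscopic techniques for measurement of the elastic moduli of solids. \emph{Physica B}, 183:1--24, 1993.

\bibitem[NRT10]{NRT} S.~A. Nazarov, K.~Ruotsalainen, and J.~Taskinen. Essential spectrum of a periodic elastic waveguide may contain arbitrarily many gaps. \emph{Appl. Anal.}, 89:109--124, 2010.

\bibitem[Ohn76]{O} I.~Ohno. Free vibration of a rectangular parallelepiped crystal and its application to determination of elastic constants of orthorhombic crystals. \emph{J. Phys. Earth}, 24:355--379, 1976.

\bibitem[PS10]{PS} Y.~Privat and M.~Sigalotti. The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent. \emph{ESAIM Control Optim. Calc. Var.}, 16:794--805, 2010.

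\bibitem[Sed14]{Se} P.~Sedl\'ak et al. Determination of all 21 independent elastic coefficients of generally anisotropic solids by resonant ultrasound spectroscopy: benchmark examples. \emph{Exp. Mech.}, 54:1073--1085, 2014.

\bibitem[Son02]{So} E.~D. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{J. Nonlinear Sci.}, 12:553--583, 2002.

\bibitem[The23]{T} F.~Theuss et al. Resonant ultrasound spectroscopy for irregularly-shaped samples and its application to uranium ditelluride. arXiv:2303.03473, 2023.

\bibitem[Uhl76]{U} K.~Uhlenbeck. Generic properties of eigenfunctions. \emph{Amer. J. Math.}, 98:1059--1078, 1976.

\bibitem[VMBR91]{V} W.~M. Visscher, A.~Migliori, T.~M. Bell, and R.~A. Reinert. On the normal modes of free vibration of inhomogeneous and anisotropic elastic objects. \emph{J. Acoust. Soc. Amer.}, 90:2154--2162, 1991.

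\bibitem[Whi65]{W} H.~Whitney. Tangents to an analytic variety. \emph{Ann. of Math.}, 81:496--549, 1965.

\end{thebibliography}
\end{document}
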